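\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\allowdisplaybreaks[2]
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.3em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\gE}{g_{\mathrm E}}
\newcommand{\gC}{g_{\mathrm C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
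\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}

\title[Closed Minimal Submanifolds of Simple Manifolds]{Every Closed Submanifold of Dimension at Least Two in a Ball Is Minimal for a Simple Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every closed embedded submanifold of dimension at least two in the interior of a ball is minimal and strictly stable for some simple metric on that ball. In particular, a simple three-ball can contain a closed minimal surface in any prescribed isotopy class. In every dimension $n\ge3$, an open set of simple metrics admits no strictly mean convex foliation. The proof uses an oscillating divergence-free shear in a thin strip and a Riccati inequality on the cotangent bundle.
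\end{abstract}
\maketitle

\section{Introduction}

A compact connected Riemannian manifold is \emph{simple} when it is nontrapping, free of conjugate points, and bounded by a strictly convex hypersurface \cite[Sec.~3.8]{PSU}. Michel's conjecture \cite{Michel} asserts that the distances between boundary points determine such a manifold. It is known for surfaces \cite{PU}. In higher dimensions, the method of Uhlmann and Vasy \cite{UV} and of Stefanov, Uhlmann, and Vasy \cite{SUV} applies when there is also a strictly convex foliation, for example by the level sets of a strictly convex function.

A closed minimal submanifold rules out such a function \cite[Lemma~2.1]{PSUZ}. Lam \cite{Lam} recently showed that this obstruction occurs, by constructing a conformally Euclidean simple five-ball containing a minimal projective plane. His example is built on the Veronese surface and has codimension three. One may then ask which dimensions, codimensions, and embeddings are possible, and above all whether a hypersurface is. Curves are excluded, because a closed geodesic is trapped. We show that there is no other restriction.

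Section~\ref{sec:prelim} contains a criterion for simplicity and two auxiliary lemmas. Section~\ref{sec:metric} defines a local change of metric that makes a piece of a submanifold minimal, and Section~\ref{sec:strip} estimates its geodesic flow. In Section~\ref{sec:global} we make this change once for each critical point of a Morse function. Section~\ref{sec:simple} completes the proofs of the following results.

\begin{theorem}\label{thm:main}
Let $M\subset\R^n$ be a closed ball, and let $\Sigma\subset\Int M$ be any smooth closed embedded submanifold of dimension $k$, where $2\le k\le n-1$. There is a smooth simple metric $g$ on $M$ for which $\Sigma$ is minimal and strictly stable.

Moreover, there is a finite set $\cQ\subset\Sigma$ such that, for any neighborhood $\cU$ of $\cQ$, the metric $g$ can be chosen negatively curved and conformal to the Euclidean metric outside $\cU$.
\end{theorem}

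Here $\Sigma$ need not be connected, orientable, or unknotted.

\begin{corollary}\label{cor:main}
Let $\Sigma\subset M$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item There is a nonempty $C^\infty$-open set of simple metrics on $M$, each having a closed minimal submanifold isotopic to $\Sigma$. If $k=n-1$, none of them admits a strictly mean convex foliation.
\item A copy of $\Sigma$ is minimal, and contained in an embedded ball, in a closed $n$-manifold with Anosov geodesic flow. The same holds for some complete metric without conjugate points on $\R^n$.
\end{enumerate}
\end{corollary}

If the ambient dimension is allowed to grow, the metric can be made conformally Euclidean everywhere.

\begin{theorem}\label{thm:conformal}
Every closed manifold of dimension at least two embeds as a minimal submanifold in the interior of a closed Euclidean ball, of some dimension, equipped with a simple metric conformal to the Euclidean one.
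\end{theorem}

We do not know whether a conformally Euclidean simple ball can contain a closed minimal hypersurface. Also, our parameters are not given numerically, as they are in \cite{Lam}.

Simple manifolds without strictly convex foliations were found, independently of \cite{Lam}, by Amar \cite{Amar} in all dimensions $n\ge3$, and by Jia \cite{Jia} and by Petrunin and Korshunov \cite{Petrunin} using geodesic nets. Amar's method is the closest to ours. In a thin shell of a spherical cap, he adds the symmetric derivative of a small oscillating vector field, whose effect cancels along geodesics. The trace of such a tensor has mean zero, so this linear effect cannot remove positive mean curvature. We use a larger field and exploit its quadratic effect, as in Kapitza's pendulum \cite[Sec.~30]{LL}. Offsetting a focusing region by strong negative curvature goes back to Gulliver \cite{Gulliver}; see also \cite{CEG}. Monotone quadratic forms on Jacobi fields are a standard tool of hyperbolic dynamics \cite{Wojtkowski}.

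\section{Geometric preliminaries and auxiliary estimates}\label{sec:prelim}

Throughout, $M$ is a closed Euclidean ball, $\gE$ is the Euclidean metric, all objects are smooth, and $\jb s=(1+s^2)^{1/2}$. Given a tangent two-plane $\Pi$, we write $\nabla^\Pi$ and $\nabla^\perp$ for the components of a gradient in $\Pi$ and orthogonal to $\Pi$. If $\tilde g=e^{2\phi}g$, then sectional curvatures and second fundamental forms change by
\begin{equation}\label{eq:conf}
e^{2\phi}\tilde K(\Pi)=K(\Pi)-\tr_\Pi\Hess\phi-|\nabla^\perp\phi|^2,
\qquad \widetilde\II=\II-g\,(\nabla\phi)^{\mathrm{nor}}.
\end{equation}

The second variation of the volume of a closed minimal submanifold along a normal field $N$ is $\int\bigl(|\nabla^{\mathrm{nor}}N|^2+\cJ(N)\bigr)$. Here, for an orthonormal tangent frame $(e_i)$,
\[
\cJ(N)=-\sum_i g(R(N,e_i)e_i,N)-|g(\II,N)|^2.
\]
We say that a submanifold has \emph{property $(*)$} at a point if its mean curvature vanishes there and $\cJ$ is positive definite there. A closed submanifold with property $(*)$ everywhere is minimal and strictly stable.

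\subsection{A Riccati criterion}
A \emph{comparison form} $V$ assigns to each nonzero covector $\xi\in T_X^*M$ a symmetric bilinear form on $T_XM$, smoothly and positively homogeneously of degree one in $\xi$. Given a metric $g$, put $v=\xi^\sharp$ and
\[
\cR_{g,V}(\xi,Z)=(D_sV)(Z,Z)+|V(Z,\cdot)|_g^2+g(R(Z,v)v,Z).
\]
Here $V$ is evaluated on the orbit of $\xi$ under the geodesic flow, and $D_s$ is the covariant derivative along the geodesic. Every Jacobi field $Z$ satisfies
\begin{equation}\label{eq:monotone}
\frac d{ds}\bigl(g(D_sZ,Z)-V(Z,Z)\bigr)=|D_sZ-V(Z,\cdot)^\sharp|^2-\cR_{g,V}(\xi,Z).
\end{equation}
We call $(g,V)$ \emph{dispersing} on a subset of $M$ if $\cR_{g,V}(\xi,Z)<0$ over that subset whenever $\xi\ne0$, $Z\ne0$, and $\xi(Z)=0$. For $V=0$ this means negative curvature.

\begin{lemma}\label{lem:criterion}
If $(g,V)$ is dispersing on $M$ and $\partial M$ is strictly convex, then $(M,g)$ is simple.
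\end{lemma}
\begin{proof}
A Jacobi field with two zeros is perpendicular to the geodesic. Integrating \eqref{eq:monotone} between the zeros shows that it vanishes identically, so there are no conjugate points. A compact simply connected manifold with strictly convex boundary and no conjugate points is simple \cite[Theorem~3.8.2]{PSU}.
\end{proof}

We need two formulas for $\cR$. In coordinates $(X,\xi)$ on $T^*M$, let $H=\frac12g^{ij}\xi_i\xi_j$, and call $U_{ij}=V_{ij}+\Gamma_{ij}^l\xi_l$ the \emph{matrix} of $(g,V)$. If $\mathbf X_H$ is the Hamiltonian vector field, then
\begin{equation}\label{eq:coord}
\cR_{g,V}(\xi,Z)=(\mathbf X_HU)(Z,Z)+D^2H(\mathbf Z,\mathbf Z),\qquad \mathbf Z=(Z,UZ).
\end{equation}
Indeed, a solution $(Z,\Xi)$ of the linearized Hamilton equations gives a Jacobi field with $(D_sZ)_i=\Xi_i-\Gamma^l_{ij}\xi_lZ^j$. The quantity differentiated in \eqref{eq:monotone} is therefore $\Xi\cdot Z-U(Z,Z)$. At an instant when $\Xi=UZ$, its derivative is
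\[
\dot\Xi\cdot Z-\Xi\cdot\dot Z-\dot U(Z,Z)=-D^2H(\mathbf Z,\mathbf Z)-\dot U(Z,Z),
\]
and the square in \eqref{eq:monotone} vanishes.

Next, let $v$ and $Z$ be $g$-orthonormal and span $\Pi$. Then
\begin{equation}\label{eq:confR}
\begin{aligned}
e^{2\phi}\cR_{e^{2\phi}g,V}&=\cR_{g,V}+\cB(\phi)-|\nabla^\perp\phi|^2,\\
\cB(\phi)&=-\tr_\Pi\Hess\phi+(d\phi\cdot\partial_\xi V)(Z,Z)-2d\phi(Z)V(Z,v)-2d\phi(v)V(Z,Z).
\end{aligned}
\end{equation}
This follows from \eqref{eq:conf}, since the new Hamiltonian field is $e^{-2\phi}(\mathbf X_H+d\phi\cdot\partial_\xi)$ and $\tilde\nabla_vZ=\nabla_vZ+d\phi(v)Z+d\phi(Z)v$.

\subsection{Conformal completion}
The next lemma will let us ignore everything on one side of a hypersurface.

\begin{definition}
Let $f$ be a function on $M$ without critical points on $\{f\ge0\}$. A pair $(g,V)$ is \emph{admissible for $f$} if it is dispersing on $\{f\le0\}$ and, at the points of $\{f=0\}$,
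\begin{equation}\label{eq:adm}
\cR_{g,V}+\lambda\cB(f)-\lambda^2|\nabla f|^2<0\qquad\text{for all }\lambda\ge0,\ \Pi\subset\ker df.
\end{equation}
\end{definition}

By \eqref{eq:confR}, this inequality says that $\cR_{e^{2\lambda f}g,V}<0$ for these $(\xi,Z)$. By compactness, its left side is then at most a negative multiple of $1+\lambda$, both on $\{f=0\}$ and on all nearby levels.

\begin{lemma}\label{lem:wall}
Let $(g,V)$ be admissible for $f$, and let $L>0$. There is $G\in C^\infty(\R)$, zero on $(-\infty,0]$ and satisfying $G'>0$ and $G''\ge LG'$ on $(0,\infty)$, such that $(e^{2AG(f)}g,V)$ is dispersing on $M$ for every $A\ge1$.
\end{lemma}
\begin{proof}
We are free to increase $L$. On orthonormal pairs put
\[
T_L(\lambda)=\cR_{g,V}+\lambda\cB(f)-\lambda^2|\nabla^\perp f|^2-L\lambda|\nabla^\Pi f|^2.
\]
Since $|\nabla f|$ is bounded below on $\{f\ge0\}$, there is $\lambda_0$ such that $T_L(\lambda)<0$ there whenever $\lambda,L\ge\lambda_0$.

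Now consider the compact set of pairs over $\{f=0\}$ and parameters $\lambda\in[0,\lambda_0]$. The open sets $\{T_L<0\}$ increase with $L$, and admissibility says that they cover this set. Hence there are $L\ge\lambda_0$ and $s_0>0$ such that $T_L(\lambda)<0$ on $\{0\le f\le s_0\}$ for all $\lambda\ge0$.

Take $G'(s)=Ce^{Ls-1/s}$ for $s>0$, with $C$ so large that $G'(s_0)\ge\lambda_0$. For $\phi=AG(f)$, the right side of the first formula in \eqref{eq:confR} is at most $T_L(AG'(f))<0$ on $\{f>0\}$. Nothing changes on $\{f\le0\}$.
\end{proof}

\subsection{An oscillating divergence-free field}
Write $\curl\Psi=(-\partial_2\Psi,\partial_1\Psi)$ and $\mathbb T^2=\R^2/2\pi\mathbb Z^2$.

\begin{lemma}\label{lem:osc}
For every $\theta>0$ there are $\Psi\in C^\infty(\mathbb T^2)$ and $\Theta_1,\Theta_2\in C^\infty(\mathbb T^2\times\R^2)$ with the following property. If
\[
w_1(y,\eta)=\eta\cdot\curl\Psi(y),\qquad w_2=w_1^2-|\eta|^2,
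\]
then, for $|\eta|\le1$ and $j=1,2$,
\[
|w_1|\le3,\qquad \eta\cdot\nabla_y\Theta_j=w_j-\Theta_j,\qquad|\Theta_j|\le\theta.
\]
\end{lemma}
\begin{proof}
Put $\mathcal Mw(y,\eta)=\int_0^\infty e^{-s}w(y-s\eta,\eta)\,ds$ and $\Theta_j=\mathcal Mw_j$. Integration by parts gives the differential equation.

Let $\varphi_1,\dots,\varphi_4$ be the four functions
\[
\cos y_1\pm\tfrac12\cos2y_2,\qquad\sin y_1\pm\tfrac12\sin2y_2.
\]
None is constant on a line, since two nonconstant sinusoids of different amplitudes cannot cancel. We claim that, for smooth $A$ with $A(y,0)=0$,
\begin{equation}\label{eq:RL}
\sup_{y\in\mathbb T^2,\ |\eta|\le1}\bigl|\mathcal M(Ae^{iN\varphi_l})\bigr|\longrightarrow0\qquad(N\to\infty).
\end{equation}
It suffices to test along sequences $(y_N,\eta_N)\to(y,\eta)$. The case $\eta=0$ is immediate. Otherwise $s\mapsto\varphi_l(y-s\eta)$ is analytic and nonconstant. After discarding a set of arbitrarily small $e^{-s}ds$-measure, we are left with finitely many compact intervals on which its derivative is bounded away from zero. This bound persists for $(y_N,\eta_N)$, and integration by parts on each interval proves \eqref{eq:RL}.

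Set $\Psi=\sum_lN_l^{-1}\sin(N_l\varphi_l)$ and $A_l=\eta\cdot\curl\varphi_l$. Then $\sum_lA_l^2=2|\eta|^2$, and so
\[
w_1=\sum_lA_l\cos(N_l\varphi_l),\quad
w_2=\frac12\sum_lA_l^2\cos(2N_l\varphi_l)+2\sum_{j<l}A_jA_l\cos(N_j\varphi_j)\cos(N_l\varphi_l).
\]
Cauchy--Schwarz gives $|w_1|\le\sqrt8$. By \eqref{eq:RL}, we can choose $N_1,\dots,N_4$ in succession so that $|\Theta_j|\le\theta$.
\end{proof}

\section{The local metric and minimality}\label{sec:metric}

In this section and the next, $(g,V)$ is dispersing on $M$ and admissible for $f$. We are given a chart $\cO=\Omega\times(-r_0,r_0)\subset\Int M$ with coordinates $(x,r)$, where $\Omega$ is an open ball about $0$ in $\R^{n-1}$. Put
\[
\gC=dx^2+dr^2,\qquad\Sigma_0=\{r=x_{k+1}=\dots=x_{n-1}=0\}\subset\cO,\qquad k\ge2.
\]
We assume that in $\cO$
\begin{equation}\label{eq:hyp1}
f=r,\qquad V=0,\qquad g=e^{2\phi}\gC,\qquad\phi_r(x,0)=a(x)^2,\qquad0\le a\in C_c^\infty(\Omega).
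\end{equation}
For $k<j\le n-1$ we also assume that
\begin{equation}\label{eq:hyp2}
\phi\text{ is even in }x_j,\qquad k\phi_{jj}+\sum_{i\le k}\phi_{ii}>0\quad\text{on }\Sigma_0.
\end{equation}

\begin{proposition}\label{prop:local}
There are $\eps>0$ and a pair $(g',V')$, equal to $(g,V)$ outside a compact subset of $\cO$, such that $(g',V')$ is admissible for $f-2\eps^2$ and $\Sigma_0$ has property $(*)$ for $g'$.
\end{proposition}

The proof ends in Section~\ref{sec:riccati}. Until then, norms, gradients, and inner products in $\cO$ refer to $\gC$ unless stated otherwise.

\subsection{Cutoffs and parameters}
Fix successively three functions of one variable $u$:
\begin{enumerate}
\item $\beta\in C_c^\infty((-3,3))$, convex on $(-\infty,2]$, with $\beta''\ge1$ on $[-2,2]$;
\item $\chi\in C_c^\infty((-1,1))$, with $\chi^2=1-k(1+\beta'(0))u$ near $u=0$;
\item $0\le m\in C_c^\infty((-3,3))$, with $m=0$ for $u\le-2$, $m'\ge m$ for $u\le2$, and $m\ge1+12\max|\chi''|$ on $[-1,1]$.
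\end{enumerate}
On $(-2,2]$ one may take for $m$ a large multiple of $e^{u-1/(u+2)}$. Note that $\beta'\ge0$ for $u\le2$.

Fix also $\psi_1\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near $\supp a$, and $\psi\in C_c^\infty(\cO;[0,1])$ equal to $1$ near $\supp\psi_1\times\{0\}$. We take $\psi$ radial in $x$ and independent of $r$ near $r=0$.

Four parameters will be chosen, in this order:
\[
\theta\le1\ \text{small},\qquad\Lambda\ge1\ \text{large},\qquad c\le1\ \text{small},\qquad\eps\ \text{small}.
\]
Every estimate is asserted for $\eps$ small in terms of the other three. The constants in $O(\cdot)$ depend on none of the four, and those in $O_\theta(\cdot)$ may depend on $\theta$ only. The symbol $o(1)$ denotes a quantity tending uniformly to zero as $\eps\to0$ with $\theta,\Lambda,c$ fixed. Take $\Psi$ from Lemma~\ref{lem:osc}, and put
\[
u=r/\eps^2,\qquad y=(x_1,x_2)/\eps,\qquad b=\sqrt{a^2+c^2},\qquad\alpha=a/b.
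\]
Since $b\ge c$, any $o(1)$ is also $O(b^2)$. The \emph{strip} and its \emph{active part} are
\[
\cS=\{x\in\supp\psi_1,\ -3\le u\le2\},\qquad\cS_0=\{x\in\supp a,\ |u|\le1\}.
\]

\subsection{Definition and curvature bounds}
Define
\begin{align*}
\Phi&=\phi+c^2\psi\sqrt{r^2+\eps^4}+\eps^2a^2\beta(u),\\
\cA&=\exp\bigl(k\Phi+\eps^2a^2\chi(u)^2\bigr),\qquad\cA_0(x)=\cA(x,0),\\
Y&=\eps^2\chi(u)\,\cA_0^{-1}\curl\bigl(a\cA_0\Psi(y)\bigr),
\end{align*}
where the curl is taken in $(x_1,x_2)$. The new metric is
\begin{equation}\label{eq:metric}
g'=e^{2\Phi}\Bigl(dr^2+e^{\eps^2a^2\chi^2}\sum_{i=1}^2(dx_i-Y_i\,dr)^2+\sum_{i=3}^{n-1}dx_i^2\Bigr).
\end{equation}
It equals $e^{2\Phi}\gC$ off $\cS_0$, and it equals $g$ off $\supp\psi$.

The idea behind \eqref{eq:metric} is as follows. The stretching factor $e^{\eps^2a^2\chi^2}$ cancels the mean curvature of $\Sigma_0$. The shear $Y$ preserves volume on $\Sigma_0$, so it contributes no mean curvature. Along geodesics, however, the average of the square of the shear cancels the stretching. Geodesics are therefore still pushed toward increasing $r$.

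Put $\cF=\alpha^2(1+\beta'(u))+(1-\alpha^2)u/\jb u$. On $\cS$ we have
\begin{equation}\label{eq:force}
\begin{gathered}
\Phi_r=b^2\cF+O(\eps^2),\qquad\Phi_{rr}=\phi_{rr}+\eps^{-2}b^2\cF_u,\\
|\cF|\le1+\max|\beta'|,\qquad\cF\ge1-2c^2/b^2,\qquad b^2\cF_u\ge c^2/32,\\
\cF_u\ge1/12\quad\text{for }|u|\le2.
\end{gathered}
\end{equation}
Apart from $\Phi_{rr}$, the first and second derivatives of $\Phi$ are $O(1)$ on $\cS$. Write
\[
\cK[\varphi]=-\tr_\Pi D^2\varphi-|\nabla^\perp\varphi|^2.
\]
By \eqref{eq:conf}, this has the sign of the curvature of $e^{2\varphi}\gC$ on $\Pi$.

\begin{lemma}\label{lem:curv}
There is $\kappa>0$, independent of the parameters, such that the following hold for small $c$.
\begin{enumerate}
\item On $\cS$, we have $\cK[\Phi]\le-2\kappa-\frac12b^2\cF_u\,\eps^{-2}|\nabla^\Pi r|^2$.
\item At points of $\cO\setminus\cS$ with $u\le2$, we have $\cK[\Phi]<0$. If moreover $u=2$ and $\Pi\subset\ker dr$, then $\cK[\Phi+\lambda r]<0$ for all $\lambda\ge0$.
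\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\kappa$ such that $\cK[\phi]\le-3\kappa$ on $\supp\psi$, and such that $\cK[\phi+\lambda r]\le-3\kappa(1+\lambda)$ there when $|r|$ is small and $\Pi\subset\ker dr$. This is possible because $(g,V)$ is dispersing and admissible, and $V=0$ in $\cO$.

Near the points in (ii), $\Phi-\phi=c^2\psi\sqrt{r^2+\eps^4}$. The square root is convex and $1$-Lipschitz. Thus $\nabla(\Phi-\phi)=O(c^2)$ and $D^2(\Phi-\phi)\ge-O(c^2)$, which gives
\[
\cK[\Phi+\lambda r]\le\cK[\phi+\lambda r]+O(c^2)(1+\lambda).
\]
This proves (ii) on $\supp\psi$. Elsewhere $\Phi=\phi$.

On $\cS$, put $s=|\nabla^\Pi r|$. Then
\begin{gather*}
\tr_\Pi D^2(\Phi-\phi)=b^2\cF_u\eps^{-2}s^2+O(s+\eps^2),\\
\nabla\Phi=\nabla\phi+a^2\beta'\nabla r+O(c^2+\eps^2).
\end{gather*}
Moreover $\beta'\ge0$ and $\nabla^\perp\phi\cdot\nabla^\perp r=\phi_r+O(s)\ge-O(s+\eps^2)$. Hence
\[
\cK[\Phi]\le-3\kappa-b^2\cF_u\eps^{-2}s^2+O(c^2+\eps^2+s).
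\]
Now (i) follows from $2s\le\eps(1+\eps^{-2}s^2)$ and $b^2\cF_u\ge c^2/32$.
\end{proof}

\subsection{Minimality and stability}

\begin{proposition}\label{prop:minimal}
The submanifold $\Sigma_0$ has property $(*)$ for $g'$.
\end{proposition}
\begin{proof}
The coordinate $k$-planes parallel to $\Sigma_0$ have volume density $\cA$. Since $k\ge2$, the field $Y$ is tangent to them. A $g'$-orthonormal normal frame is
\[
N_r=e^{-\Phi}(\partial_r+Y),\qquad N_j=e^{-\Phi}\partial_j\quad(k<j\le n-1).
\]
As $\Div(\cA_0Y)=0$, the tangential divergences of these fields are
\[
\mathsf H_r=e^{-\Phi}\bigl(\partial_r\log\cA+Y\cdot\nabla\log(\cA/\cA_0)\bigr),\qquad\mathsf H_j=e^{-\Phi}\partial_j\log\cA.
\]
On $\{r=0\}$ we have $\cA=\cA_0$ and
\[
\partial_r\log\cA=ka^2(1+\beta'(0))+a^2(\chi^2)'(0)=0.
\]
Also, $\cA$ is even in each $x_j$ with $j>k$. Thus $\Sigma_0$ is minimal.

Where $x\notin\supp a$, the metric is $e^{2\Phi}\gC$ and $\nabla\Phi$ is tangent to $\Sigma_0$. There $\Sigma_0$ is totally geodesic, and $\cJ>0$ by Lemma~\ref{lem:curv}.

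Suppose $x\in\supp a$. The reflections $x_j\mapsto-x_j$, $j>k$, are isometries fixing $\Sigma_0$ pointwise. Consequently the frame above is parallel in the normal bundle and diagonalizes $\cJ$. Translation in $r$ or in $x_j$ has normal velocity $e^\Phi N_r$ or $e^\Phi N_j$. The linearization of mean curvature therefore gives, on $\Sigma_0$,
\[
\partial_l\mathsf H_l=-\Delta_{\Sigma_0}e^\Phi+\cJ(N_l)e^\Phi\qquad(l=r\text{ or }l=j).
\]
Since $\log(\cA/\cA_0)$ vanishes to second order at $r=0$, in both cases
\[
e^{2\Phi}\cJ(N_l)=\partial_l^2\log\cA+e^\Phi\Delta_{\Sigma_0}e^\Phi.
\]
On $\{r=0\}$, the function $\Phi$ and the induced metric converge smoothly to $\phi$ and $e^{2\phi}dx^2$ as $\eps\to0$. The last term is thus $\sum_{i\le k}(\phi_{ii}+(k-1)\phi_i^2)+o(1)$. Finally,
\[
\partial_r^2\log\cA=k\Phi_{rr}\ge kc^2\eps^{-2}-O(1),\qquad\partial_j^2\log\cA=k\phi_{jj}+o(1).
\]
Together with \eqref{eq:hyp2}, this proves that $\cJ>0$.
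\end{proof}

\section{Geodesic estimates in the strip}\label{sec:strip}

\subsection{The rescaled geodesic equations}
Write $\xi=(\xi_1,\dots,\xi_{n-1},\tau)$ and $\eta=(\xi_1,\xi_2)$. The Hamiltonian of $g'$ is $e^{-2\Phi}E$, where
\[
E=\tfrac12|\xi|^2+P,\qquad P=\tau\,Y\cdot\eta+\tfrac12(Y\cdot\eta)^2+\tfrac12\bigl(e^{-\eps^2a^2\chi^2}-1\bigr)|\eta|^2.
\]
Thus $P$ is supported over $\cS_0$ and has the form $\eps\tau P_1+\eps^2P_2$. The coefficients $P_1,P_2$ are smooth functions of $(\eps,x,y,u,\eta)$ up to $\eps=0$, periodic in $y$. At $\eps=0$ they equal $a\chi w_1$ and $\frac12a^2\chi^2w_2$.

Introduce the rescaled normal momentum and a weight:
\[
p=\frac{\tau}{\eps b|\xi|},\qquad\varpi=\begin{cases}\jb p&\text{over }\cS_0,\\1&\text{elsewhere.}\end{cases}
\]
All estimates below are evaluated over $\cS$, at $|\xi|=1$. In particular $\eps b|p|\le1$. The form of $P$ gives, for $j\le2$,
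\begin{equation}\label{eq:Pmain}
\begin{aligned}
\eps^{2j-2}\partial_r^jP&=b^2\bigl(\alpha\chi^{(j)}pw_1+\tfrac12\alpha^2(\chi^2)^{(j)}w_2\bigr)+o(1)\jb p,\\
\eps^{2j-1}\partial_r^jP_\tau&=b\alpha\chi^{(j)}w_1+o(1).
\end{aligned}
\end{equation}
More generally, let $\partial$ be a derivative of order at most two, taken $j$ times in $r$, $i$ times in $x$, and otherwise in $\eta$. Then
\begin{equation}\label{eq:Prough}
\partial P=O_\theta\bigl(\eps^{2-2j-i}b^2\jb p\bigr),\qquad\partial P_\tau=O_\theta\bigl(\eps^{1-2j-i}b\bigr),\qquad P_{\tau\tau}=0.
\end{equation}
Note that $P$ and $P_\xi$ are $o(1)$.

Let a dot denote differentiation along $e^{2\Phi}$ times the Hamiltonian field of $g'$. With $X=(x,r)$,
\begin{equation}\label{eq:flow}
\dot X=\xi+P_\xi,\qquad\dot\xi=(1+2P)\nabla\Phi-P_X.
\end{equation}
Let $\cD$ be $\eps/b$ times this derivative, and regard $\Theta_j$ as the function $\Theta_j(y,\eta/|\xi|)$. Equations \eqref{eq:force} and \eqref{eq:Pmain}--\eqref{eq:flow}, with Lemma~\ref{lem:osc}, yield
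\begin{equation}\label{eq:rescaled}
\begin{gathered}
\cD x=o(1),\qquad\cD\xi=o(1)\varpi,\qquad\cD u=p+\alpha\chi w_1+o(1),\\
\cD p=\cF-\alpha\chi'pw_1-\alpha^2\chi\chi'w_2+o(1)\varpi\jb p,\\
b\,\cD\Theta_j=w_j-\Theta_j+o(1)\varpi.
\end{gathered}
\end{equation}
For the middle line, use $\cD p=b^{-2}\dot\tau-p\,\cD\log(b|\xi|)$.

\subsection{Averaging and the comparison form}
Let $\cE$ denote any error of the form $O(\theta)\jb p\mathbf 1_{\cS_0}+o(1)\varpi$.

\begin{lemma}\label{lem:average}
Let $A_1,A_2$ be fixed smooth functions of $(\alpha,u,p)\in[0,1]\times\R^2$ that vanish for $\alpha=0$ and for $|u|\ge1$. Suppose that $A_j$, $\partial_\alpha A_j$, $\partial_uA_j$, and $\jb p\partial_pA_j$ are bounded. Then $\cC_A=b(A_1\Theta_1+A_2\Theta_2)$ is supported over $\cS_0$, and
\[
\cC_A=O(\theta),\qquad\cD\cC_A=A_1w_1+A_2w_2+\cE.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:rescaled}, $\cD(bA_j)=O(\jb p)$. Apply the product rule, the last line of \eqref{eq:rescaled}, and $|\Theta_j|\le\theta$.
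\end{proof}

Put $T=48(1+\max|\beta'|)\max m$ and
\[
\sigma(p)=\tanh(p/T),\qquad\mu_0=-\psi_1(x)m(u)\sigma(p).
\]
The following two pairs satisfy the hypotheses of Lemma~\ref{lem:average}:
\begin{align*}
A_1&=\alpha(m\chi'p\sigma'-m'\chi\sigma),&A_2&=\alpha^2m\chi\chi'\sigma',\\
B_1&=\alpha\bigl(\chi''p(1-\sigma^2)-2m\chi'\sigma\bigr),&B_2&=\alpha^2(\chi\chi')'.
\end{align*}
Define $\nu=\mu_0-\cC_A$ and $\mu=\nu-\cC_B$. Both are $O(1)$ and homogeneous of degree zero in $\xi$. Set
\[
\cN=\alpha\chi''pw_1+\alpha^2(\chi\chi')'w_2+2\alpha\chi'w_1\mu.
\]

\begin{lemma}\label{lem:munu}
On $\cS$,
\begin{align*}
\cD\nu&\le-\psi_1(m'p\sigma+m\sigma')+O(c^2/b^2)+\cE,\\
\cD\mu+\mu^2+\cN&\le\tfrac14\cF_u-\tfrac12\psi_1m'p\sigma+\cE.
\end{align*}
\end{lemma}
\begin{proof}
Since $\psi_1=1$ on $\supp a$, equations \eqref{eq:rescaled} give
\[
\cD\mu_0=-\psi_1(m'p\sigma+m\sigma'\cF)+A_1w_1+A_2w_2+o(1)\varpi.
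\]
Lemma~\ref{lem:average} therefore gives $\cD\nu=-\psi_1(m'p\sigma+m\sigma'\cF)+\cE$. The first inequality follows from $\cF\ge1-2c^2/b^2$.

Apply the lemma to $\cC_B$ and use $\mu=\mu_0+O(\theta)\mathbf 1_{\cS_0}$. We obtain
\[
\cD\mu+\mu^2+\cN=-\psi_1m'p\sigma-\psi_1m\sigma'\cF+\mu_0^2+\alpha\chi''p\sigma^2w_1+\cE.
\]
We have $0\le\sigma'\le1/T$, $\sigma^2\le p\sigma/T$, and $|w_1|\le3$. By \eqref{eq:force} and the choices of $m$ and $T$,
\[
|m\sigma'\cF|\le\tfrac14\cF_u,\qquad\mu_0^2\le\tfrac14\psi_1m'p\sigma,\qquad|\alpha\chi''p\sigma^2w_1|\le\tfrac14\psi_1m'p\sigma.
\]
This proves the second inequality.
\end{proof}

We define $V'$ in $\cO$ by prescribing that the matrix of $(g',V')$ be $U=U_0+W$, where
\[
U_0=d\Phi\otimes\xi+\xi\otimes d\Phi-(\nabla\Phi\cdot\xi)\gC,\qquad
W=b|\xi|\bigl(\eps^{-1}\mu\,dr^2+\Lambda\eps\nu\,\gC\bigr).
\]
The matrix of $(e^{2\Phi}\gC,0)$ is $U_0$, so $V'=W$ off $\cS_0$. Thus $V'$ vanishes in $\cO$ outside $\{x\in\supp\psi_1,\ |u|\le3\}$, and it extends by $V$ to all of $M$.

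\subsection{The Riccati inequality}\label{sec:riccati}

\begin{proposition}\label{prop:strip}
The parameters can be chosen so that $(g',V')$ is dispersing on $\cS$.
\end{proposition}
\begin{proof}
Let $\xi,Z$ be $\gC$-orthonormal and span $\Pi$. Put
\[
\zeta=dr(Z)/\eps,\qquad\Phi_Z=\nabla\Phi\cdot Z,\qquad\Phi_\xi=\nabla\Phi\cdot\xi,\qquad\Phi_{ZZ}=D^2\Phi(Z,Z).
\]
Then $\eps|\zeta|\le1$ and $\eps^{-2}|\nabla^\Pi r|^2=b^2p^2+\zeta^2$.

\smallskip\noindent\textit{Step 1: an exact decomposition.}
By \eqref{eq:coord},
\[
e^{2\Phi}\cR_{g',V'}=\dot U(Z,Z)+D^2E(\mathbf Z,\mathbf Z)-4\Phi_Z\,dE(\mathbf Z)+(4\Phi_Z^2-2\Phi_{ZZ})E.
\]
Since $\xi\cdot Z=0$, we have
\[
U_0Z=\Phi_Z\xi-\Phi_\xi Z,\qquad\dot U_0(Z,Z)=(2\Phi_ZZ-\nabla\Phi)\cdot\dot\xi-D^2\Phi(\dot X,\xi).
\]
Substituting \eqref{eq:flow}, we find $e^{2\Phi}\cR_{g',V'}=\cK[\Phi]+I_1+I_2+I_3$, where
\begin{align*}
I_1&=\dot W(Z,Z)+|WZ|^2-2\Phi_ZW(Z,\xi)-2\Phi_\xi W(Z,Z),\\
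I_2&=D^2P(\mathbf Z,\mathbf Z),\\
I_3&=(2\Phi_ZZ-\nabla\Phi)\cdot(2P\nabla\Phi-P_X)-D^2\Phi(P_\xi,\xi)-4\Phi_Z\,dP(\mathbf Z)+(4\Phi_Z^2-2\Phi_{ZZ})P.
\end{align*}

\smallskip\noindent\textit{Step 2: the three terms.}
From the definition of $W$,
\[
W(Z,Z)=\eps b|\xi|(\mu\zeta^2+\Lambda\nu),\quad WZ=b\mu\zeta\nabla r+\Lambda\eps b\nu Z,\quad W(Z,\xi)=\eps b^2\mu p\zeta.
\]
As $\cD(b|\xi|)=o(1)\varpi$, it follows that
\[
I_1=b^2\zeta^2(\cD\mu+\mu^2)+\Lambda b^2\cD\nu+o(1)\bigl(p^2+\varpi\jb\zeta^2\bigr).
\]

The terms $I_2$ and $I_3$ vanish off $\cS_0$. The $r$-component of $\mathbf Z$ is $\eps\zeta$, its $\tau$-component is $b\mu\zeta+o(1)(|p|+|\zeta|)$, and its other components are $O(1)$. By \eqref{eq:Pmain}, the $rr$ and $r\tau$ terms of $I_2$ add up to $b^2\zeta^2\cN+o(1)\jb p\jb\zeta^2$. By \eqref{eq:Prough}, each remaining term is $O_\theta(b^2\jb p\jb\zeta)$. Hence, on $\cS_0$,
\[
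I_2=b^2\zeta^2\cN+O_\theta(b^2\jb p\jb\zeta)+o(1)\jb p\jb\zeta^2.
\]

Again by \eqref{eq:Prough}, the quantities $P$, $P_X$, $P_\xi$, and $dP(\mathbf Z)$ are $O_\theta(b^2\jb p)$. The only large coefficient in $I_3$ is $\Phi_{rr}=O(\eps^{-2})$. It multiplies $\tau P_\tau$ and $dr(Z)^2P$, both of which are $O_\theta(\eps^2b^2\jb p)$. Therefore $I_3=O_\theta(b^2\jb p)$.

\smallskip\noindent\textit{Step 3: choice of the parameters.}
Combining Step 2 with Lemmas~\ref{lem:curv}(i) and~\ref{lem:munu} gives
\begin{equation}\label{eq:total}
\begin{aligned}
e^{2\Phi}\cR_{g',V'}\le{}&-2\kappa+O(\Lambda c^2)-\tfrac12b^4\cF_up^2\\
&-b^2\zeta^2\bigl[\tfrac14\cF_u+\tfrac12\psi_1m'p\sigma\bigr]-\Lambda b^2\bigl[\psi_1(m'p\sigma+m\sigma')\bigr]\\
&+\mathbf 1_{\cS_0}b^2\jb p\bigl(O(\theta)(\zeta^2+\Lambda)+O_\theta(\jb\zeta)\bigr)\\
&+o(1)\bigl(p^2+\varpi\jb\zeta^2\bigr).
\end{aligned}
\end{equation}
Both square brackets are nonnegative on $\cS$. On $\cS_0$ we have $\psi_1=1$, $m'\ge m\ge1$, and $\cF_u\ge1/12$. So both brackets are at least $3\kappa_1\jb p$ there, with $\kappa_1>0$ depending only on $T$.

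Choose $\theta$ so that the factor $O(\theta)$ in the third line is at most $\kappa_1$. Since $\jb\zeta\le\Lambda^{-1/2}(\zeta^2+\Lambda)$, we can next choose $\Lambda$ so that $O_\theta(\jb\zeta)\le\kappa_1(\zeta^2+\Lambda)$. On $\cS_0$, the second and third lines now add up to at most $-\kappa_1b^2\jb p(\zeta^2+\Lambda)$. Then choose $c$ so that $O(\Lambda c^2)\le\kappa$ and Lemma~\ref{lem:curv} applies.

Because $b\ge c$ and $b^2\cF_u\ge c^2/32$, the first three lines of \eqref{eq:total} add up to at most $-\kappa_2(p^2+\varpi\jb\zeta^2)$ on all of $\cS$, with $\kappa_2>0$ independent of $\eps$. For small $\eps$ this absorbs the last line.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Property $(*)$ is Proposition~\ref{prop:minimal}. By Proposition~\ref{prop:strip} and Lemma~\ref{lem:curv}(ii), the pair $(g',V')$ is dispersing on $\{f\le2\eps^2\}$.

It remains to check \eqref{eq:adm} on the level $f=2\eps^2$. Outside $\cO$ it holds because this level is close to zero. In $\cO\setminus\cS$ it is Lemma~\ref{lem:curv}(ii). Near a point of $\cS$ with $u=2$, we have $g'=e^{2\Phi}\gC$, $V'=W$, and $\nu=\mu_0$. If $\tau=dr(Z)=0$, then \eqref{eq:confR} with base metric $\gC$ gives
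\[
e^{2\Phi+2\lambda r}\cR_{e^{2\lambda r}g',V'}=e^{2\Phi}\cR_{g',V'}+\lambda(\partial_\tau W)(Z,Z)-2\lambda\Phi_r-\lambda^2.
\]
Here $(\partial_\tau W)(Z,Z)=-\Lambda\psi_1m/T\le0$ and $\Phi_r\ge2c^2/\sqrt5-O(\eps^2)>0$. The right side is therefore negative for every $\lambda\ge0$.
\end{proof}

\section{The global metric and absence of conjugate points}\label{sec:global}

Let $\Sigma\subset\Int M$ be as in Theorem~\ref{thm:main}.

\subsection{An adapted background}

\begin{lemma}\label{lem:background}
There is a finite set $\cQ=\{q_1,\dots,q_J\}\subset\Sigma$ with the following property. For every neighborhood $\cU$ of $\cQ$, there are a metric $h$, functions $t,f_1,\dots,f_J$ on $M$, disjoint compact sets $K_i\subset\cU\cap\Int M$, and charts $\cO_i\subset K_i$ of the form $\Omega\times(-r_0,r_0)$, such that:
\begin{enumerate}
\item The only critical point of $t$ is a nondegenerate minimum, and $t$ has positive outward derivative on $\partial M$.
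\item The metric $h$ is conformal to $\gE$ outside $\cU$. The submanifold $\Sigma$ is $h$-minimal, and $\nabla^ht$ is tangent to $\Sigma$ outside $\bigcup_i\cO_i$.
\item In $\cO_i$ we have $h=\gC$, $\Sigma\cap\cO_i=\Sigma_0$, $f_i=r$, and
\[
t=t(q_i)+Q_i(x)+\rho(x)^2r,\qquad Q_i=\sum_{j\le k}\pm x_j^2+2\sum_{j>k}x_j^2,
\]
where $0\le\rho\in C_c^\infty(\Omega)$ is radial.
\item The difference $t-f_i$ is constant outside $K_i$. We have $f_i\le0$ on $\Sigma\cap K_i$, and $f_i<0$ on $K_j$ for $j<i$. No convex combination of $dt$ and $df_i$ vanishes on $\{f_i\ge0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{Step 1: the function $t$.}
For almost every $o\in\Int M\setminus\Sigma$, the function $t=|X-o|^2$ restricts to a Morse function on $\Sigma$ \cite[Theorem~6.6]{Milnor}. Let $\cQ$ be the critical set of this restriction. After a small perturbation near $\cQ$, the values $t_i=t(q_i)$ satisfy $t(o)<t_1<\dots<t_J$.

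We may assume that $\cU$ is open and contained in $\Int M$. Choose a normal field $N$ along $\Sigma$ that vanishes near $\cQ$ and equals the normal part of the Euclidean gradient of $t$ outside a compact subset of $\cU$. Write points near $\Sigma$ as $X+z$, with $z\perp T_X\Sigma$. Subtract from $t$ the function $\omega(|z|/\delta_0)\,N(X)\cdot z$, where $\omega$ is a compactly supported cutoff equal to $1$ near $0$.

The horizontal lift of $\nabla^\Sigma t$ for the normal connection annihilates $|z|$. Along it, the subtracted function has derivative $O(\delta_0)$, while $t$ has derivative bounded below by a positive constant on the support of that function. So no critical point is created when $\delta_0$ is small. The new $t$ satisfies (i), and its Euclidean gradient is tangent to $\Sigma$ outside a compact subset of $\cU$.

\smallskip\noindent\textit{Step 2: the functions $f_i$.}
Near $q_i$, extend Morse coordinates $x_1,\dots,x_k$ for $t|_\Sigma$ to the ambient space. Choose functions $x_{k+1},\dots,x_{n-1}$ vanishing on $\Sigma$ whose differentials, together with $dt$, span the conormal space at $q_i$. Put $r=t-t_i-Q_i(x)$. Then $(x,r)$ are coordinates in which $\Sigma=\{r=x_{k+1}=\dots=x_{n-1}=0\}$.

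Let $K_i=\{|(x,r)|\le3\delta\}$. Let $\vartheta$ be a fixed $[0,1]$-valued cutoff rescaled by $\delta$, supported in $K_i$ and equal to $1$ for $|(x,r)|\le2\delta$. Define
\[
f_i=t-t_i-18\delta^2+\vartheta\,(18\delta^2-Q_i).
\]
On $K_i$ we have $Q_i\le18\delta^2$ and $f_i=r-(1-\vartheta)(18\delta^2-Q_i)$. Also, $f_i-(t-t_i)$ is $O(\delta)$ in $C^1(M)$. Hence (iv) holds for small $\delta$.

\smallskip\noindent\textit{Step 3: the charts.}
Let $\Omega$ be the ball of radius $\delta$, and take a radial $0\le\rho\in C_c^\infty(\Omega)$ equal to $1$ near $0$. Given $(\tilde x,r)$, let $x$ be obtained from $\tilde x$ by following the flow of $\nabla Q_i/|\nabla Q_i|^2$ for time $-(1-\rho(\tilde x)^2)r$. The map $(\tilde x,r)\mapsto(x,r)$ is the identity near $\tilde x=0$ and at $r=0$. For small $r_0$ it therefore defines coordinates near the closure of $\cO_i=\Omega\times(-r_0,r_0)$, inside $\{\vartheta=1\}$. In these coordinates $f_i=r$ and $t=t_i+Q_i(\tilde x)+\rho(\tilde x)^2r$. We drop the tilde.

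\smallskip\noindent\textit{Step 4: the metric.}
Tangency of $\nabla t$ to $\Sigma$ is a linear condition on the dual metric. It holds for $\gE$ outside a compact subset of $\cU$, and for the coordinate metric of $\cO_i$ where $\rho=0$. Near any point of $\Sigma\setminus\cQ$, it holds for the coordinate metric of a submanifold chart having $t$ as a tangential coordinate.

Patch these dual metrics by a partition of unity. We obtain a metric equal to $\gE$ outside $\cU$ and to $\gC$ near each $\overline{\cO_i}$, with the required tangency. Finally, multiply it by $e^{2\varphi}$, where $\varphi=0$ on $\Sigma\cup\bigcup_i\cO_i$ and $\nabla\varphi=\frac1k\tr\II$ along $\Sigma$. Such a function exists because $\II=0$ near $\overline{\cO_i}$. By \eqref{eq:conf}, $\Sigma$ is minimal for the resulting metric $h$.
\end{proof}

Given $L>0$, call a function $F$ \emph{steep} if $F'\ge L$ and $F''\ge LF'$ on $t(M)$. Put $h_F=e^{2F(t)}h$.

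\begin{lemma}\label{lem:steep}
If $L$ is large enough, the following hold for every steep $F$. The metric $h_F$ has negative curvature and strictly convex boundary. The pair $(h_F,0)$ is admissible for every $f_i$. Outside $\bigcup_i\cO_i$, the submanifold $\Sigma$ has property $(*)$ for $h_F$.
\end{lemma}
\begin{proof}
We compute with $h$. By \eqref{eq:conf},
\[
e^{2F}K_{h_F}(\Pi)\le K_h(\Pi)-F'\bigl(\tr_\Pi\Hess t+L|\nabla t|^2\bigr).
\]
By Lemma~\ref{lem:background}(i), the expression in parentheses has a positive lower bound for large $L$. So the right side tends uniformly to $-\infty$ as $L\to\infty$.

Where $\nabla t$ is tangent to $\Sigma$, the vector-valued form $\II$ is the same for $h$ and $h_F$. Its contribution to $e^{2F}\cJ$ on $h_F$-unit normals is therefore bounded, and property $(*)$ follows. The principal curvatures of $\partial M$ are $e^{-F}(\kappa_j+F'\partial_{\mathrm{out}}t)$, where the $\kappa_j$ are those for $h$. They are positive for large $L$.

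For admissibility, let $f_i=0$, $\Pi\subset\ker df_i$, and $\lambda\ge0$. Put $\ell=F'+\lambda$ and $\mathbf y=(F'\nabla t+\lambda\nabla f_i)/\ell$. By Lemma~\ref{lem:background}(iv), $|\mathbf y|$ has a positive lower bound independent of $F$ and $\lambda$. Since $\ell\,\mathbf y^\Pi=F'\nabla^\Pi t$,
\[
F''|\nabla^\Pi t|^2+\ell^2|\mathbf y^\perp|^2\ge L\ell|\mathbf y|^2.
\]
Up to a positive factor, the curvature of $e^{2\lambda f_i}h_F$ on $\Pi$ is thus at most $C\ell-L\ell|\mathbf y|^2$, with $C$ independent of $F$ and $\lambda$. This is negative for large $L$.
\end{proof}

\subsection{Passing the critical points}
Fix $L$ as in Lemma~\ref{lem:steep}.

\begin{proposition}\label{prop:global}
For $0\le i\le J$ there are a steep function $F_i$ and a pair $(g_i,V_i)$, dispersing on $M$, such that:
\begin{enumerate}
\item $(g_i,V_i)=(h_{F_i},0)$ outside $K_1\cup\dots\cup K_i$;
\item $\Sigma$ has property $(*)$ for $g_i$ at its points in $K_1\cup\dots\cup K_i$.
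\end{enumerate}
\end{proposition}
\begin{proof}
For $i=0$, take any steep $F_0$. Suppose the statement holds for $i-1$. The sets $K_i$ and $\{f_i\ge0\}$ avoid $K_1,\dots,K_{i-1}$. By Lemma~\ref{lem:steep}, the pair $(g_{i-1},V_{i-1})$ is therefore admissible for $f_i$.

In $\cO_i$ we have $V_{i-1}=0$ and $g_{i-1}=e^{2\phi}\gC$, where $\phi=F_{i-1}(t_i+Q_i+\rho^2r)$. Thus \eqref{eq:hyp1} holds with $a=\rho\sqrt{F_{i-1}'(t_i+Q_i)}$. On $\Sigma_0$ we have $\phi_{jj}=4F_{i-1}'$ for $j>k$ and $\phi_{jj}\ge-2F_{i-1}'$ for $j\le k$. So \eqref{eq:hyp2} holds as well.

Let $(g',V')$ and $\eps$ be given by Proposition~\ref{prop:local}, and let $G$ be given by Lemma~\ref{lem:wall} for $f_i-2\eps^2$. Then
\[
g_i=e^{2G(f_i-2\eps^2)}g',\qquad V_i=V'
\]
is a dispersing pair on $M$. Outside $K_i$ we have $f_i-2\eps^2=t-s_i$ for a constant $s_i$. Hence (i) holds with the steep function $F_i(s)=F_{i-1}(s)+G(s-s_i)$.

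By Lemma~\ref{lem:background}(iv), $g_i=g'$ near $\Sigma\cap(K_1\cup\dots\cup K_i)$. Property $(*)$ holds in $K_j$, $j<i$, by induction. It holds in $\cO_i$ by Proposition~\ref{prop:local}, and in $K_i\setminus\cO_i$ by Lemma~\ref{lem:steep}.
\end{proof}

\section{Simplicity}\label{sec:simple}

\subsection{The main theorem and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $(g,V)=(g_J,V_J)$ from Proposition~\ref{prop:global}. Outside $\bigcup_iK_i$ we have $g=h_{F_J}$. By Lemmas~\ref{lem:background} and~\ref{lem:steep}, the boundary is strictly convex, $\Sigma$ has property $(*)$ everywhere, and $g$ is negatively curved and conformally Euclidean outside $\cU$. Since $(g,V)$ is dispersing, Lemma~\ref{lem:criterion} shows that $g$ is simple.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) With $V$ fixed, the hypotheses of Lemma~\ref{lem:criterion} are $C^2$-open in $g$. Strict stability makes the Jacobi operator of $\Sigma$ invertible. By the implicit function theorem, every nearby metric has a minimal submanifold that is a small normal graph over $\Sigma$.

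By a strictly mean convex foliation we mean a function $\varrho$ whose minimum set has empty interior and which, off that set, satisfies $d\varrho\ne0$ and $\tr_{\ker d\varrho}\Hess\varrho>0$. Suppose that one exists, and maximize it over a compact region bounded by a closed minimal hypersurface $\Sigma'$. The maximum exceeds $\min\varrho$, so it is attained on $\Sigma'$, at a point where $T\Sigma'=\ker d\varrho$. There $\Delta_{\Sigma'}\varrho=\tr_{T\Sigma'}\Hess\varrho>0$, a contradiction.

(ii) Chen, Erchenko, and Gogolev \cite[Theorem~A]{CEG} prove the following. A compact manifold with strictly convex spherical boundary, no conjugate points, and hyperbolic (possibly empty) trapped set embeds isometrically in a closed manifold of the same dimension with Anosov geodesic flow. Apply this to $(M,g)$. A closed manifold with Anosov geodesic flow has no conjugate points \cite{Klingenberg}, so its universal cover is diffeomorphic to $\R^n$. The ball $M$ lifts to this cover.
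\end{proof}

\subsection{Conformally Euclidean metrics}

\begin{proof}[Proof of Theorem~\ref{thm:conformal}]
Embed the given manifold as $\Sigma\subset\Int M$, where $M=\{\varrho\le0\}\subset\R^n$ and $\varrho=|x|^2-1$. Let $(g,V)$ be the pair constructed above, so that $V=0$ near $\partial M$. Extend it to a slightly larger ball, and embed that ball isometrically in some $\R^{n'}$, $n'>n$, by Nash's theorem \cite{Nash}. Let $\II$ be the second fundamental form of this embedding. An orthonormal normal frame gives tubular coordinates $(x,z)$, with dual coordinates $\xi=(\xi',\tau)$. Along $z=0$ we have $\gE=g+dz^2$.

\smallskip\noindent\textit{Step 1: extension of the comparison form.}
Let $U(x,\xi')$ be the matrix of $(g,V)$, and let $v$ be the $g$-dual of $\xi'$. Choose a comparison form $\bar V$ on $\R^{n'}$ such that, near $\{z=\tau=0\}$, the matrix of $(\gE,\bar V)$ has $xx$ block $U+|v|^{-2}(\tau\cdot\II(v,v))\,g$ and no other entries. We claim that, for any function $\phi$,
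\begin{equation}\label{eq:gauss}
e^{2\phi}\cR_{e^{2\phi}\gE,\bar V}=e^{2\phi}\cR_{e^{2\phi}g,V}-|\phi_z-\II(v,v)|^2
\end{equation}
when $z=\tau=0$ and $v,Z$ are orthonormal and tangent to $\{z=0\}$.

Indeed, the conformal change adds $d\phi\otimes\xi+\xi\otimes d\phi-\langle d\phi,\xi\rangle\gE$ to the matrix. At $z=0$, the new $xx$ block is the matrix of $(e^{2\phi}g,V)$ plus $\tau\cdot(|v|^{-2}\II(v,v)-\phi_z)\,g$. The vector $\mathbf Z$ is tangent to $\{z=\tau=0\}$, where the two Hamiltonians agree. Along $e^{2\phi}$ times the Hamiltonian field, $\dot z=0$ and $\dot\tau=\phi_z-\II(v,v)$. So \eqref{eq:coord} gives \eqref{eq:gauss}.

Now take $\phi=z\cdot N(x)+C|z|^2$ near $M$, where $N=\frac1k\tr_{T\Sigma}\II$ on $\Sigma$. Extend $\phi$ to $\R^{n'}$ and put $\bar g=e^{2\phi}\gE$. By \eqref{eq:conf}, $\Sigma$ is $\bar g$-minimal. By \eqref{eq:gauss}, $\cR_{\bar g,\bar V}<0$ on pairs tangent to $M$. By \eqref{eq:confR}, the term $C|z|^2$ lowers $\cR$ along $M$ by $2C\tr_\Pi dz^2$. For large $C$, compactness shows that $(\bar g,\bar V)$ is dispersing in a neighborhood of $M$.

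\smallskip\noindent\textit{Step 2: a thin tube is admissible.}
Let $\gamma$ be smooth and zero on $(-\infty,0]$, with $\gamma''>0$ on $(0,\infty)$. Put
\[
f_\delta=\delta^{-1}|z|^2+\delta\gamma(\varrho/\delta)-\delta.
\]
The set $\{f_\delta\le0\}$ is a smooth ball, convex in the coordinates. It contains $M$ in its interior and shrinks to $M$ as $\delta\to0$.

Suppose that \eqref{eq:adm} fails for $(\bar g,\bar V)$ and $f_\delta$ along a sequence $\delta\to0$. Pass to a subsequence on which the points and orthonormal pairs converge, $z/\delta\to z_0$, and $\max(\varrho/\delta,0)\to s$. Then $|z_0|^2+\gamma(s)=1$. With $f_0=2z_0\cdot z+\gamma'(s)\varrho$, we have
\[
df_\delta\to df_0\ne0,\qquad\cB(f_\delta)\le\cB(f_0)+o(1)-2\delta^{-1}\tr_\Pi dz^2.
\]
Because the pair is dispersing, the offending values of $\lambda$ stay in a compact subset of $(0,\infty)$. It follows that the limit plane lies in $\ker dz\cap\ker df_0$, and that $\cR_{e^{2\lambda f_0}\bar g,\bar V}\ge0$ in the limit. By \eqref{eq:gauss},
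\[
\cR_{e^{2\lambda\gamma'(s)\varrho}g,V}\ge0.
\]
If $s=0$, this contradicts the dispersing property of $(g,V)$. If $s>0$, the plane is tangent to $\partial M$. There $V=0$, $K_g<0$, and $\tr_\Pi\Hess\varrho>0$, which contradicts \eqref{eq:conf}. Hence \eqref{eq:adm} holds for small $\delta$.

\smallskip\noindent\textit{Step 3: completion.}
Let $\bar M\subset\R^{n'}$ be a large round ball. By the disc theorem \cite{Palais}, the region between $\{f_\delta=0\}$ and $\partial\bar M$ is a product. So $f_\delta$ extends from $\{f_\delta\le0\}$ to a function $f$ on $\bar M$ that is positive and free of critical points outside this set, and constant on $\partial\bar M$.

By Lemma~\ref{lem:wall}, the pair $(e^{2AG(f)}\bar g,\bar V)$ is dispersing on $\bar M$. For large $A$ the boundary is strictly convex, so the metric is simple by Lemma~\ref{lem:criterion}. It is conformal to $\gE$ and equals $\bar g$ near $\Sigma$.
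\end{proof}

\section{AI disclosure}
This paper was written by an AI system. Its proofs have not been formally verified.

\end{document}
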